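\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{The density of the maximum of a Gaussian field\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

AMS subject classification: Primary 60G70 Secondary 60G15

\emph{Short Title:} The maximum by a change of variables.

\emph{Key words and phrases:} Gaussian fields, Density of the Maximum,
Location of the Maximum, Gaussian Regression, Change of Variables.

\begin{abstract}
We give a short and self-contained proof of the implicit formula of
Aza\"{\i}s and Wschebor for the density of the maximum of a $C^2$ Gaussian
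field on a compact set made of smooth faces, in its original generality.

No Rice formula is used. Once the residual of the regression at one point is
frozen, the field depends on finitely many Gaussian coefficients, and these are
locally an explicit function of the maximum and its location. The formula is
the change of variables attached to this function.

The only tools are Gaussian regression, the inverse function theorem and basic
measure theory.
\end{abstract}

\section{Introduction and notations}

Consider a real Gaussian field $\{X(t):t\in S\}$ with continuous paths on a
compact set $S$, and write $M$ for its maximum.
\medskip

General results on the density of $M$ go back to Tsirelson \cite{T}. For smooth
paths there are exact expressions. Diebolt and Posse \cite{DP} obtained one for
one-parameter processes, represented by a curve on a sphere. For several
parameters, Aza\"{\i}s and Wschebor found an implicit formula, first for very
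smooth fields on a manifold \cite[Theorem 3.1]{AW05}, then for $C^2$ fields on
sets having faces of all dimensions \cite[Theorem 3]{AW08} (see also
\cite[Theorem 7.2]{AW09}). The latter is the main theorem of \cite{AW08}, from
which the bounds and expansions of that paper are derived. It is the statement
proved here, as Theorem \ref{main}.
\medskip

The proofs of this statement that we know rest on a weighted Rice formula for
critical points, and most of the work is in that formula. For almost every
level, Rice formula is a direct consequence of the area formula (Brillinger
\cite{B}), but critical points are the roots of $X'$ at the single level $0$.
To reach this level, the proof in \cite{AW05} and the simplest one known to us,
by Armentano, Aza\"{\i}s and Le\'on \cite{AAL}, exclude roots from the
boundary, truncate the number of roots, show that the truncated number is
stable under perturbation, and then remove the truncation. The result must next
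be extended to weights. In \cite{AW08} a last approximation follows, because
the indicator of a global maximum is not a continuous weight. Stecconi \cite{S}
allows measurable weights; he proves two opposite inequalities, the harder one
by differentiation of measures.
\medskip

None of these steps appears below. Near a point of a face of dimension $j$, the
argument runs as follows.
\medskip

{\bf First}, regression on the value and the gradient at that point gives
$X=Y+h\xi$, with $h$ deterministic and $\xi\in\R^{1+j}$ independent of $Y$.
\medskip

{\bf Second}, the conditions ``$X$ has value $x$ and zero gradient at the point
with coordinates $s$'' are linear in $\xi$, and can be solved as
$\xi=G_Y(x,s)$. Given $Y$, we change variables from $\xi$ to $(x,s)$. The
level in this change of variables is $\xi$ itself, which has a density, so no
particular level has to be reached.
\medskip

{\bf Third}, averaging over $Y$ produces the conditional expectation of the
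formula. This is Lemma \ref{reg}. It involves one fixed point of $S$ and no
counting of roots, and it holds for all non-negative Borel functionals of the
path.
\medskip

The second step has a precedent, which is the closest earlier work we know.
G\"otze, Kaliada and Zaporozhets \cite{GKZ} compute the correlation functions
of the real zeros of a random polynomial by solving for its first coefficients
in terms of the others and applying the area formula. Conditioning a Gaussian
measure along finitely many directions is the fibering method of Davydov and
Lifshits \cite{DL}. The passage from almost every value to every value by
continuity, which survives in an elementary form in Lemma \ref{reg}, is as in
\cite{B,AW05}. Our contribution is to see that a local regression gives every
field of \cite{AW08} the structure used in \cite{GKZ}, and that Lemma \ref{reg}
turns the outcome into the implicit formula. The splitting uses Gaussianity, so
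this does not replace the non-Gaussian Rice formulas of \cite{AAL,S}.
\medskip

Section 2 proves two lemmas, Section 3 proves the formula, and Section 4
follows the proof on an example.

\subsection*{Assumptions and notations}

The hypotheses are those of \cite{AW08}, with the same labels. The field need
not be centered.

\begin{itemize}
\item[A1:] The compact set $S\subset\R^d$ is partitioned into faces
$S_0,\ldots,S_d$, where $S_j$ is empty or is a $j$-dimensional $C^3$
submanifold without boundary.
\item[A2:] $X$ is a Gaussian field with $C^2$ paths on an open set
$O\supset S$.
\item[A3:] The vectors $(X(t),X'(t))$ for $t\in S$, and $(X(s),X(t))$ for
distinct $s,t\in S$, are non-degenerate.
\item[A4:] With probability one, $X$ has only one maximizer on $S$. We call it
$T$.
\item[A5:] With probability one, $\det X''_j(t)\neq0$ whenever $j\geq1$,
$t\in S_j$ and $X'_j(t)=0$.
\end{itemize}

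Here $X'_j(t)$ and $X''_j(t)$ are the gradient and the Hessian along $S_j$,
written in an orthonormal basis of the tangent space. We also use the following
conventions.

\begin{itemize}
\item $\sigma_j$ is the geometric measure on $S_j$, and $p_\eta$ is the
continuous density of a non-degenerate Gaussian vector $\eta$.

\item For $j=0$, the space $\R^0$ is a point, $\sigma_0$ is the counting
measure, conditions on the gradient are void and the empty determinant is $1$.

\item $\CC$ is the space of $C^2$ functions on $O$, with locally uniform
convergence of the derivatives of order at most $2$. It is separable and
metrizable, and evaluations generate its Borel sets. For $f\in\CC$ we put
$M(f)=\max_S f$.

\item $\CC_*$ is the set of those $f\in\CC$ that have the properties in A4 and
A5, so that $\Prob\{X\in\CC_*\}=1$. Its complement is a countable union of
closed sets: either two maximizers are at distance at least $1/k$, or there is
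a degenerate critical point in one of countably many compact sets exhausting a
face. Since $S$ is compact, the maximizer $T(f)$ is continuous on $\CC_*$.

\item As in \cite{AW08}, conditional expectations are defined by regression.
Let $Lf\in\R^n$ be a linear function of $(f(t),f'(t))$ for some fixed $t$, with
$LX$ non-degenerate, and put
\begin{equation}\label{split}
b(\cdot)=\Cov\big(X(\cdot),LX\big)\Var(LX)^{-1},\qquad R=X-b\,LX .
\end{equation}
Almost sure convergence of jointly Gaussian variables implies convergence in
$L^2$, so $X$ is of class $C^2$ in quadratic mean. Hence the entries $b_i$ of
the row $b$ belong to $\CC$, and the matrix $Lb$ with columns $Lb_i$ is the
identity. The residual $R$ is uncorrelated with $LX$, thus independent of it,
and $LR=0$. By definition,
$$
\E\big(F(X)\mid LX=z\big)=\E\,F(R+bz).
$$
\end{itemize}

\subsection*{Remarks on the hypotheses}

In \cite{AW08}, A1 also asks for orientable faces and for uniform bounds on the
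charts. We need neither. Nor does the proof of Theorem \ref{main} use the
second half of A3. Corollary \ref{free} shows that A4 and A5 follow from
A1--A3.

\section{Two changes of variables}

The first lemma is the elementary part of the area formula.

\begin{lem}\label{area}
Let $W\subset\R^n$ be open, $G:W\to\R^n$ of class $C^1$, $K\subset W$ a Borel
set and $p:\R^n\to[0,\infty)$ a Borel function. Put
$$
N(a)=\sharp\{w\in K:\ G(w)=a,\ \det G'(w)\neq0\}.
$$
Then
$$
\int_{\R^n}N(a)\,p(a)\,da=\int_K p\big(G(w)\big)\,|\det G'(w)|\,dw .
$$
\end{lem}

\subsubsection*{Proof}
By the inverse function theorem, $K\cap\{\det G'\neq0\}$ is a countable
disjoint union of Borel sets $K_i$, each contained in an open set on which $G$
is a diffeomorphism. Then $N=\sum_i\UN_{G(K_i)}$. Apply the usual change of
variables to each $K_i$ and add. \hfill$\Box$
\bigskip

The second lemma computes the law of $X$ given $LX=z$ from a splitting of $X$
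other than (\ref{split}).

\begin{lem}\label{reg}
Let $L$ be as in (\ref{split}). Suppose that $X=Y+h\xi$, where
$h=(h_1,\ldots,h_n)\in\CC^n$ is deterministic and $\xi$ is a non-degenerate
Gaussian vector in $\R^n$, independent of $Y$. Suppose that the matrix $H=Lh$
is invertible, and put $g(z)=H^{-1}(z-LY)$. Then, for every $z\in\R^n$ and
every Borel function $F:\CC\to[0,\infty]$,
\begin{equation}\label{regid}
\E\big(F(X)\mid LX=z\big)\,p_{LX}(z)
=\frac{1}{|\det H|}\,\E\Big[F\big(Y+hg(z)\big)\,p_\xi\big(g(z)\big)\Big].
\end{equation}
\end{lem}

\subsubsection*{Proof}
Take first $F$ bounded and continuous, and let $B\subset\R^n$ be a Borel set.
By (\ref{split}), the integral over $B$ of the left-hand side is
$\E\big[F(X)\UN_{LX\in B}\big]$. By the other splitting, this expectation
equals
$$
\E\int_{\R^n}F(Y+ha)\,\UN_{LY+Ha\in B}\;p_\xi(a)\,da ,
$$
and the substitution $z=LY+Ha$ turns it into the integral over $B$ of the
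right-hand side. So (\ref{regid}) holds for almost every $z$. Both sides are
continuous in $z$ by bounded convergence, so it holds for every $z$.

Now fix $z$. Each side of (\ref{regid}) is the integral of $F$ against a finite
Borel measure on the metrizable space $\CC$. These two measures agree on
bounded continuous functions, hence they are equal. \hfill$\Box$

\section{The implicit formula for the maximum and its location}

For $x\in\R$ and $t\in S_j$, put
$$
q_j(x,t)=\E\big(|\det X''_j(t)|\,\UN_{M\leq x}\mid X(t)=x,\ X'_j(t)=0\big)\;
p_{X(t),X'_j(t)}(x,0).
$$

\begin{theo}\label{main}
Assume A1--A5. For $j=0,\ldots,d$ and every Borel set $D\subset\R\times S_j$,
\begin{equation}\label{joint}
\Prob\{(M,T)\in D\}=\int_D q_j(x,t)\,dx\,\sigma_j(dt).
\end{equation}
In particular, $M$ has the density
\begin{equation}\label{dens}
p_M(x)=\sum_{t\in S_0}\E\big(\UN_{M\leq x}\mid X(t)=x\big)\,p_{X(t)}(x)
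+\sum_{j=1}^d\int_{S_j}q_j(x,t)\,\sigma_j(dt).
\end{equation}
\end{theo}

{\bf Remark:} Formula (\ref{dens}) is Theorem 3 of \cite{AW08}. The joint form
(\ref{joint}) can also be reached by Rice formula, and we do not claim it as
new; compare \cite{ADM}.

\subsubsection*{Proof of Theorem \ref{main}}

Formula (\ref{dens}) follows from (\ref{joint}) by taking $D=B\times S_j$, with
$B\subset\R$ a Borel set, and summing over $j$. We prove (\ref{joint}), for all
$j\geq0$ at once.
\medskip

{\bf Step 1: the splitting.} Fix $t_0\in S_j$. Let $\psi:U\to S_j$ parametrize
a neighborhood of $t_0$ in $S_j$, with $U$ open in $\R^j$ and $\psi(0)=t_0$.
For $f\in\CC$ and $s\in U$, write
$$
\tilde f=f\circ\psi,\qquad L_sf=\big(\tilde f(s),\tilde f'(s)\big)\in\R^{1+j}.
$$
If $t=\psi(s)$ and $Q$ is the matrix of $\psi'(s)$ in an orthonormal basis of
the tangent space at $t$, then
\begin{equation}\label{chart}
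\sigma_j(dt)=|\det Q|\,ds,\qquad \tilde f'(s)=Q^{\top}f'_j(t),\qquad
\tilde f''(s)=Q^{\top}f''_j(t)\,Q\ \mbox{ if }f'_j(t)=0 .
\end{equation}
By A3, each $L_sX$ is non-degenerate. Regression (\ref{split}) on $\xi=L_0X$
gives
$$
X=Y+h\xi,\qquad Y\mbox{ independent of }\xi .
$$
The matrix $H(s)=L_sh$ is of class $C^1$ in $s$, and $H(0)$ is the identity.
Shrink $U$ so that $H(s)$ is invertible on $U$. Countably many such sets
$\psi(U)$ cover $S_j$, so we may assume that $D\subset\R\times\psi(U)$. Let
$\tilde D=\{(x,s):(x,\psi(s))\in D\}$.
\medskip

{\bf Step 2: the change of variables.} For $y\in\CC$ and
$w=(x,s)\in\R\times U$, define
$$
G_y(w)=H(s)^{-1}\big((x,0)-L_sy\big),\qquad f_{y,w}=y+h\,G_y(w).
$$
The map $G_y$ is of class $C^1$, and for $a\in\R^{1+j}$,
\begin{equation}\label{solve}
L_s(y+ha)=(x,0)\iff a=G_y(x,s).
\end{equation}
Differentiating the identity $L_sy+H(s)G_y(x,s)=(x,0)$ in $x$ and $s$, we get,
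with $f=f_{y,w}$,
\begin{equation}\label{jac}
H(s)\,G_y'(w)=\begin{pmatrix}1&-\tilde f'(s)^{\top}\\ 0&-\tilde f''(s)\end{pmatrix},
\qquad\mbox{so}\qquad
|\det G_y'(w)|=\frac{|\det\tilde f''(s)|}{|\det H(s)|}.
\end{equation}

Let $N_y$ be the counting function of Lemma \ref{area} for the map $G_y$ and
the Borel set
$$
K_y=\{w=(x,s)\in\tilde D:\ M(f_{y,w})\leq x\}.
$$
Suppose that $f=y+ha$ belongs to $\CC_*$. By (\ref{solve}), a point
$w=(x,s)\in\tilde D$ lies in $K_y$ and satisfies $G_y(w)=a$ exactly when
$$
\tilde f(s)=x,\qquad \tilde f'(s)=0,\qquad M(f)\leq x .
$$
Since a maximizer in $\psi(U)$ is a critical point of $\tilde f$, this says
that $(x,\psi(s))=(M(f),T(f))$. At such a point $\det G_y'(w)\neq0$, by
(\ref{jac}), (\ref{chart}) and the property in A5. Therefore
$$
N_y(a)=\UN_{(M(f),T(f))\in D}.
$$
As $Y$ and $\xi$ are independent and $X\in\CC_*$ almost surely, Fubini's
theorem, Lemma \ref{area} and (\ref{jac}) give
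\begin{align*}
\Prob\{(M,T)\in D\}&=\E\int_{\R^{1+j}}N_Y(a)\,p_\xi(a)\,da\\
&=\E\int_{\tilde D}\UN_{M(f_{Y,w})\leq x}\;
\frac{|\det\tilde f_{Y,w}''(s)|}{|\det H(s)|}\;p_\xi\big(G_Y(w)\big)\,dw .
\end{align*}

{\bf Step 3: averaging over $Y$.} The last integrand is a non-negative Borel
function of $(Y,w)$, so the expectation can be taken inside. For each
$w=(x,s)$, it is then the right-hand side of (\ref{regid}) with
$$
L=L_s,\qquad z=(x,0),\qquad F(f)=|\det\tilde f''(s)|\,\UN_{M(f)\leq x}.
$$
Lemma \ref{reg} yields
$$
\Prob\{(M,T)\in D\}=\int_{\tilde D}
\E\big(|\det\tilde X''(s)|\,\UN_{M\leq x}\mid L_sX=(x,0)\big)\,
p_{L_sX}(x,0)\,dx\,ds .
$$
Compare this integrand with $q_j(x,\psi(s))$, using (\ref{chart}) as in
\cite[Proposition 2.2]{AW05}. The conditioning is the same, the determinant is
multiplied by $(\det Q)^2$, and the density is divided by $|\det Q|$. The
integrand is thus $q_j(x,\psi(s))\,|\det Q|$. Since
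$|\det Q|\,ds=\sigma_j(dt)$, this proves (\ref{joint}). \hfill$\Box$
\bigskip

The map $G_y$ also explains why A5 is superfluous, a fact already contained in
the Bulinskaya-type lemma of \cite{AAL}. The next statement is not needed for
Theorem \ref{main}, and its proof quotes two classical results.

\begin{cor}\label{free}
A1--A3 imply A4 and A5. Hence (\ref{joint}) and (\ref{dens}) hold under A1--A3
alone.
\end{cor}

\subsubsection*{Proof}
Step 1 and formulas (\ref{solve}), (\ref{jac}) use only A1--A3. They show that
if $y+ha$ has a degenerate critical point along $S_j$ in $\psi(U)$, then $a$ is
a critical value of $G_y$. By Sard's theorem \cite{Sard}, the critical values
of a $C^1$ map from an open subset of $\R^n$ to $\R^n$ form a Lebesgue null
set. Since $\xi$ has a density and is independent of $Y$, and countably many
sets $\psi(U)$ cover $S_j$, A5 follows.

By \cite[Lemma 2.6]{KP}, a Gaussian process with continuous paths on a compact
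metric space has almost surely a single maximizer, provided that
$\Var(X(s)-X(t))\neq0$ for $s\neq t$. So A4 follows from the second half of A3.
\hfill$\Box$

\section{An example}

Let $X(t)=\eta_1\cos t+\eta_2\sin t$ with $\eta_1,\eta_2$ independent standard
normal variables, and let $S=[0,\theta]$ with $0<\theta<\pi$. On the face
$S_1=(0,\theta)$ take $\psi(s)=t_0+s$. Then $\xi$ is standard normal in $\R^2$,
$Y=0$, $h(\psi(s))=(\cos s,\sin s)$, and
$$
G_0(x,s)=(x\cos s,\ x\sin s),\qquad K_0=\tilde D\cap\{x\geq0\}.
$$
Step 2 is here the passage to polar coordinates, and it gives
$$
q_1(x,t)=\frac{1}{2\pi}\,x\,e^{-x^2/2}\,\UN_{x\geq0}.
$$
For a general field, $G_Y$ is the substitute for polar coordinates: the maximum
plays the part of the radius, and its location that of the angle.

\end{document}
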